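\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremUN}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Two potentials determine a Riemann surface]{Two potentials determine a Riemann surface: a sharp inversion of the Riemann-Klein theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two real electrical potentials are enough, and that one is not, to determine a bordered Riemann surface from boundary measurements, or a compact one from measurements in a small domain. The two sources can be chosen without knowing the surface, and neither genericity nor perturbation is needed. We also characterize the finite families of potentials for which uniqueness holds. This sharpens results of Henkin and Michel, who use three generic potentials.
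\end{abstract}
\maketitle

\section{Introduction}

The Dirichlet-to-Neumann operator $N_X$ of an open bordered Riemann surface $X$ sends $u\in C^\infty(bX)$ to the $1$-form induced on $bX$ by $d^cU$, where $U$ is the harmonic extension of $u$ and $d^c=i(\overline\partial-\partial)$. The basic uniqueness result about it was proved in \cite{LU}, and by another method in \cite{Be}.

\begin{theoremUN}[Lassas-Uhlmann]
A connected open bordered Riemann surface $X$ is determined by its oriented boundary and the operator $N_X$.
\end{theoremUN}

Henkin and Michel \cite{HM07,HM12} discovered that three measurements $N_Xu_0$, $N_Xu_1$, $N_Xu_2$ suffice when the canonical map $[\partial U_0:\partial U_1:\partial U_2]$ is an almost embedding into $\mathbb{CP}_2$. This requires in particular that it be injective outside a finite set. They proved in \cite[th.~1]{HM13} that such triples form a dense open set, and left open the case of non generic data. Their condition depends on the unknown surface. We replace it by a condition on the boundary potentials alone, and reduce their number to the minimum.\smallskip

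\noindent\textbf{Theorem A.} \textit{Let $X$ be an open bordered Riemann surface with connected boundary, and let $(u_0,u_1)$ be any smooth embedding of $bX$ into $\R^2$, for instance the cosine and sine of an angular parameter. Then $N_Xu_0$ and $N_Xu_1$ determine $X$. The measurement of a single real boundary potential never determines $X$.}\smallskip

Theorem~A follows from theorems~\ref{T/crit} and~\ref{T/emb}. The first of these is a necessary and sufficient condition for uniqueness, valid for arbitrary smooth data. Theorem~\ref{T/arc} shows that two measurements on an arbitrarily small arc are also enough. The later uniqueness results known to us use a whole Dirichlet-to-Neumann operator, as in \cite{BBK}, or concern finite dimensional families of unknowns, as in \cite{APSS}.\smallskip

On a compact Riemann surface $Z$, the theorem of Riemann and Klein associates a potential, unique up to a constant, to every finite system of real charges with zero sum. Its inversion asks to recover $Z$ from potentials created and measured in a small known domain $S$. Theorem~B of \cite{HM13} does this with three dipoles, after perturbing them if necessary by an unspecified finite number of small auxiliary charges, which are constructed from $Z$. Whether generic unperturbed dipoles have the required properties is a question raised in \cite[section~1]{HM12}. Theorem~\ref{T/three} answers it affirmatively, and more is true.\smallskip

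\noindent\textbf{Theorem B.} \textit{Let $S$ be a domain in a compact Riemann surface $Z$, and let $z$ be a holomorphic coordinate mapping a subdomain of $S$ onto the unit disc. Put both poles of a first dipole in $\{0<|z|<1/\sqrt2\}$. Put one pole of a second dipole at $z=0$ and its other pole anywhere else in $S$. Then the restrictions to $S$ of the two potentials determine $Z$. If $Z$ has genus at most $g$, an equation of $Z$ is obtained by linear algebra from their expansions to order $24(g+1)^2$ at $z=0$.}

\textit{If $S$ is not dense, a single real potential with charges in $S$ never determines $Z$.}\smallskip

Theorem~B follows from theorems~\ref{T/compact} and~\ref{T/two}. Some restriction on the poles is unavoidable, however many dipoles are used, and theorem~\ref{T/compact} identifies the bad positions.

The proofs use no approximation. A harmonic map into $\R^m$ is locally the real part of a complex curve in $\C^m$, and we assemble the germs of these curves into a Riemann surface. Continuation of germs was already used for inverse problems in \cite{LU}. The factorization it produces here is a form of the theorems of Gulliver, Osserman and Royden \cite{GOR} for minimal maps and of Sagman \cite{Sa} for harmonic maps; we prove the version we need. Comparing the multiplicities of two chains with the same boundary is an idea found in \cite{HL} and \cite[th.~3]{HM13}. The radius $1/\sqrt2$ comes from the area method of Gronwall and Grunsky (see \cite{Du}).

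Section~2 contains the precise statements. The bordered case is treated in section~3 and the compact case in section~4.

\section{Statements of theorems}

Riemann surfaces are connected unless otherwise stated. An \textit{open bordered Riemann surface} $X$ is the interior of a compact Riemann surface $\overline X$ with non empty smooth boundary $bX$. An \textit{isomorphism} of such surfaces is a biholomorphism which extends to a diffeomorphism of the closures. Potentials are real; a complex one counts as two.

For $u=(u_0,\dots,u_{m-1})\in C^\infty(bX,\R^m)$, the harmonic extension $U$ and the form $N_Xu$ are defined componentwise. We say that \textit{$u$ determines $X$} if, for every open bordered Riemann surface $X'$ with the same oriented boundary and with $N_{X'}u=N_Xu$, there is an isomorphism from $X$ to $X'$ which is the identity on $bX$. Nothing else is assumed about $X'$.

A harmonic map $U$ from a Riemann surface to $\R^m$ is \textit{simple} if there is no biholomorphism $\sigma:D_1\to D_2$ between two disjoint open discs of the surface such that $U\circ\sigma=U$ on $D_1$.

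\begin{theorem}[Uniqueness criterion]\label{T/crit}
Let $X$ be an open bordered Riemann surface, $m\geqslant1$ and $u\in C^\infty(bX,\R^m)$. Then $u$ determines $X$ if and only if its harmonic extension $U$ is simple. If $U$ is not simple, which is always the case when $m=1$, then every genus larger than that of $X$ is the genus of a surface $X'$ with $bX'=bX$ and $N_{X'}u=N_Xu$.
\end{theorem}

A map $\sigma$ which preserves $U$ preserves the canonical map $[\partial U]$. Hence the generic triples of \cite{HM13} have simple extensions. The next condition can be checked before any measurement is made.

\begin{theorem}[Embedded boundary data]\label{T/emb}
Let $u:bX\to\R^m$ be a smooth embedding. Assume that each component of $bX$ contains a point at which some non constant function $L\circ u$, with $L$ a linear form, attains its maximum over $bX$. Then $U$ is simple, so $u$ determines $X$.
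\end{theorem}

The assumption on components is automatic when $bX$ is connected. In general it holds with $m=2$ if the components are sent to disjoint unit circles with collinear centers. It cannot be omitted. Indeed, let $X$ be the curve $\{\tau^2=\zeta^2-\frac14,\ |\zeta|<2\}$ with one of the two annuli above $\{1\leqslant|\zeta|<2\}$ removed. Then $U=\zeta$, regarded as a map to $\R^2$, embeds $bX$ and is not simple.

Now let $\gamma_0$ be an oriented open arc. Fix a smooth nondecreasing function $\vartheta:\gamma_0\to[0,2\pi]$, equal to $0$ near the first end and to $2\pi$ near the second. Set $u=(\cos\vartheta-1,\sin\vartheta)$, and extend $u$ by zero to any boundary which contains $\gamma_0$.

\begin{theorem}[Two measurements on an arc]\label{T/arc}
Let $X$ and $X'$ be open bordered Riemann surfaces whose oriented boundaries contain $\gamma_0$. If $N_Xu=N_{X'}u$ on $\gamma_0$, there is an isomorphism from $X$ to $X'$ which is the identity on $\gamma_0$.
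\end{theorem}

We come to a compact Riemann surface $Z$, whose field of meromorphic functions is denoted by $\M(Z)$. A \textit{potential} on $Z$ is a real function which is harmonic except for finitely many logarithmic singularities, its \textit{poles}. For $a\neq b$, the \textit{dipole potential} $U_{a,b}$ has singularities $\ln|z-z(a)|$ at $a$ and $-\ln|z-z(b)|$ at $b$, and no others. Other non zero charges only multiply it by a constant.

If $U=(U_0,\dots,U_{m-1})$ is a family of potentials, the forms $\omega_\ell=2\partial U_\ell$ are meromorphic, with simple poles and real residues. Let $S$ be a domain containing the poles. We say that \textit{$U$ determines $Z$ from $S$} if the following holds. Whenever $j$ is a holomorphic injection of $S$ into a compact Riemann surface $Z'$, and $U'$ is a family of potentials on $Z'$ with poles in $j(S)$ such that $U'\circ j=U$ on $S$, the map $j$ extends to an isomorphism from $Z$ to $Z'$.

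\begin{theorem}[Uniqueness criterion, compact case]\label{T/compact}
Let $U$ be a finite family of potentials on $Z$. If the $dU_\ell$ span a real space of dimension at most one, $U$ determines $Z$ from no domain which is not dense. Otherwise, number the potentials so that $dU_0$ and $dU_1$ are linearly independent. Then $x=\omega_0/\omega_1$ is not constant, and the following are equivalent.
\begin{enumerate}
\item[(i)] $U$ determines $Z$ from every domain containing its poles.
\item[(ii)] $U$ is not of the form $V\circ\rho$, where $\rho:Z\to Z_1$ is a holomorphic map of degree at least $2$ onto a compact Riemann surface and $V$ is a family of potentials on $Z_1$.
\item[(iii)] The functions $x$ and $\omega_\ell/dx$, $0\leqslant\ell<m$, generate $\M(Z)$ over $\C$.
\end{enumerate}
For dipole potentials, \textup{(ii)} means that no holomorphic map $Z\to Z_1$ of degree at least $2$ is totally ramified at all the poles.
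\end{theorem}

For example, (i) fails for three dipoles placed at six Weierstrass points of a hyperelliptic surface. So the perturbation in \cite[th.~B]{HM13} cannot be suppressed for all positions of the poles. However, a test at one point rules out every obstruction.

\begin{theorem}[Reconstruction from two dipoles]\label{T/two}
Let $Z$ have genus at most $g$, and let $U_0=U_{a,b}$ and $U_1=U_{c,e}$ with $c\notin\{a,b\}$. Assume that
\begin{equation}\label{F/test}
\omega_0(c)\neq0 .
\end{equation}
\begin{enumerate}
\item[(1)] The pair $(U_0,U_1)$ determines $Z$ from every domain containing its poles.
\item[(2)] Expand $x=\omega_0/\omega_1=\sum_{k\geqslant1}x_kw^k$ in the coordinate $w=\int_c\omega_0$, and let $N=24(g+1)^2$. Consider the linear equations
\begin{equation}\label{F/lin}
P\Bigl(x,\frac{dx}{dw}\Bigr)=O(w^N)
\end{equation}
for a polynomial $P$ of degree at most $6g+4$ in the first variable and $2g+2$ in the second. They involve only $x_1,\dots,x_N$. Up to a scalar, they have a unique non zero solution $P_0$ of least total degree. The surface $Z$ is the normalization of the projective closure of $\{P_0(x,y)=0\}$, on which $\omega_0=dx/y$ and $\omega_1=dx/(xy)$.
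\end{enumerate}
For given $a$ and $b$, condition \eqref{F/test} fails for at most $2g$ points $c$. It holds on every $Z$ if some holomorphic coordinate $z$, mapping a domain onto the unit disc, satisfies $z(c)=0$ and $|z(a)|,|z(b)|<1/\sqrt2$.
\end{theorem}

One may take $e=b$, so three electrodes suffice. Our last statement concerns the canonical map of three potentials, which is the one used in \cite{HM12,HM13}.

\begin{theorem}[Three dipoles]\label{T/three}
Let $U_0,U_1$ be dipole potentials on $Z$ with four distinct poles. Fix a potential $W$, possibly zero, a point $b$ which is not a pole of $W$, and a real number $\kappa\neq0$. Set $U_2=W+\kappa U_{a,b}$. For all but finitely many $a\in Z$, the map $[\omega_0:\omega_1:\omega_2]$ is injective outside a finite subset of $Z$. For $a$ outside a closed nowhere dense set, the three forms also have no common zero.
\end{theorem}

With $W=0$, this proves the density of the set denoted by $E_Z$ in \cite[section~1]{HM12}. When $W$ is a prescribed third dipole, it shows that for non zero dipoles the perturbation in \cite[th.~6]{HM13} can be a single auxiliary dipole of arbitrarily small charge.\smallskip

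\noindent\textbf{Remark.} The number of potentials is optimal, but we do not claim this for the constants $1/\sqrt2$ and $24(g+1)^2$. We do not treat stability, nodal curves, or the approximation by embeddings of \cite[th.~A]{HM13}.

\section{Proofs for the open bordered case}

We use the following classical facts, where $\D$ is the unit disc.
\begin{itemize}
\item A holomorphic function on a half-disc which tends to zero along a boundary arc vanishes identically.
\item A continuous function which is holomorphic outside its zero set is holomorphic (Rad\'o).
\item A biholomorphism of open bordered Riemann surfaces extends to a diffeomorphism of their closures.
\item An irreducible germ of complex curve in $\C^m$ is represented by a closed analytic curve $C=f(\D)$ in an open set $B$, where $f:\D\to B$ is holomorphic, proper and injective and $f(0)$ is the base point (Puiseux). If $G$ is a holomorphic map from a Riemann surface into $C$, then $f^{-1}\circ G$ is holomorphic.
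\end{itemize}

A harmonic map into $\R^m$ is called \textit{degenerate} if its image lies in an affine line. A non degenerate map remains so on every non empty open subset. We begin with the construction which gives all the negative results.

\begin{lemma}\label{L/handles}
A degenerate harmonic map is not simple. If $U:X\to\R^m$ is not simple, with discs $D_1,D_2$ as in the definition, then for every $k\geqslant1$ one can modify $X$ and $U$ in a compact subset of $D_1\cup D_2$ so that the genus increases by $k$ and $U$ remains harmonic.
\end{lemma}

\begin{proof}
A constant map is not simple. A non constant degenerate map is, near a non critical point, an affine function of $\re w$ for some holomorphic coordinate $w$. A small translation $w\mapsto w+is$, $s\in\R$, restricted to a still smaller disc, then provides $\sigma$.

Now identify $D_1$ with $\D$ by a coordinate $\zeta$, and transport $\zeta$ to $D_2$ by $\sigma$. The part of the smooth curve
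\[
\widetilde D=\{(\zeta,\tau)\in\D\times\C\ ;\ \tau^2=\zeta^{2k}-4^{-k}\}
\]
above $\{\frac12<|\zeta|<1\}$ consists of two annuli. Remove from $X$ the two closed discs $\{|\zeta|\leqslant\frac12\}$, and glue in $\widetilde D$ by identifying these annuli with what remains of $D_1$ and $D_2$. The new surface is connected, and its genus has increased by $k$ because $\widetilde D$ has Euler characteristic $2-2k$. As $U$ is the same function of $\zeta$ on $D_1$ and $D_2$, it extends harmonically to $\widetilde D$.
\end{proof}

Let $\Y$ be the set of irreducible germs of complex curves in $\C^m$ which are based at a point of $\R^m$ and whose real part is not contained in an affine line. Let $H:\Y\to\R^m$ send a germ to its base point.

Let $U$ be a non degenerate harmonic map. A \textit{primitive} of $U$ is a local holomorphic map $G$ into $\C^m$ with $\re G=U$. For a point $p$, take the primitive near $p$ with $G(p)=U(p)$, and let $\pi_U(p)\in\Y$ be the curve germ which it parametrizes at $p$. Then
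\begin{equation}\label{F/nat}
H\circ\pi_U=U,\qquad \pi_{U\circ\psi}=\pi_U\circ\psi
\end{equation}
for every non constant holomorphic map $\psi$.

For $y\in\Y$, choose $f$, $B$ and $C$ as above and set $\iota_y=\pi_{\re f}:\D\to\Y$, so that $\iota_y(0)=y$. Suppose that $G$ is a primitive of $U$ on a connected open set $V$ and that $\pi_U(p)=\iota_y(\zeta)$ for some $p\in V$. Then $t=f(\zeta)-G(p)$ belongs to $i\R^m$, and $G+t$ maps a neighborhood of $p$ into $C$. By the identity principle,
\begin{equation}\label{F/cont}
G(V)+t\subset B\quad\Longrightarrow\quad G(V)+t\subset C .
\end{equation}

\begin{lemma}\label{L/germs}
The restrictions of the maps $\iota_y$ to small discs about $0$ make $\Y$ a Hausdorff Riemann surface, which is not connected. The map $H$ is harmonic, and each $\pi_U$ is holomorphic and non constant. A non degenerate map $U$ is simple if and only if $\pi_U$ is injective.
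\end{lemma}

\begin{proof}
We first show that $\iota_y$ is injective near $0$. Otherwise $\iota_y(\zeta_k)=\iota_y(\zeta_k')$ for points $\zeta_k\neq\zeta_k'$ tending to $0$. The vectors $t_k=f(\zeta'_k)-f(\zeta_k)\in i\R^m$ are non zero and tend to $0$. By \eqref{F/cont}, $f(\frac12\D)+t_k\subset C$ for large $k$. A limit point $v\in i\R^m$ of $t_k/|t_k|$ is therefore tangent to $C$ at every regular point of $f(\frac12\D)$. Hence $C\subset f(0)+\C v$, and the real part of $C$ lies in a line. This is a contradiction.

If $y=\pi_U(p)$, the primitive which is real at $p$ has the form $f\circ\psi$ near $p$, with $\psi$ holomorphic, non constant and $\psi(p)=0$. By \eqref{F/nat}, $\pi_U=\iota_y\circ\psi$ near $p$. This applies in particular to any chart whose image contains $y$, and then $\psi$ is injective. Thus overlaps of charts are open, transition maps are holomorphic, and each $\pi_U$ is holomorphic and non constant. Since $H\circ\iota_y=\re f$, the map $H$ is harmonic.

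Suppose that $y_1$ and $y_2$ have no disjoint neighborhoods. Then $\iota_{y_1}(\zeta_k)=\iota_{y_2}(\zeta'_k)$ with $\zeta_k,\zeta'_k\to0$. Applying $H$ shows that the base points agree, so $t_k=f_2(\zeta_k')-f_1(\zeta_k)\to0$. By \eqref{F/cont}, $f_1+t_k$ maps a fixed small disc into $C_2$ for large $k$. The same then holds for $f_1$, and $y_1=y_2$ by irreducibility.

Finally, $U\circ\sigma=U$ implies $\pi_U\circ\sigma=\pi_U$. Conversely, suppose that $\pi_U(p)=\pi_U(q)$ with $p\neq q$. Some small disc close to this value has two inverse branches of $\pi_U$, one near $p$ and one near $q$. They define a map $\sigma$, which preserves $U=H\circ\pi_U$.
\end{proof}

\begin{lemma}\label{L/bord}
Let $U$ be non degenerate and smooth on $\overline X$, with boundary value $u$, and let $p\in bX$.
\begin{enumerate}
\item[(a)] If $du(p)\neq0$, then $\pi_U$ is injective on the intersection of $X$ with a neighborhood of $p$.
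\item[(b)] If $p_k\in X$, $p_k\to p$ and $\pi_U(p_k)\to y\in\Y$, then $\pi_U$ extends continuously to a neighborhood of $p$ in $\overline X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the primitive on a half-disc at $p$ such that $G(p)=u(p)$. It is smooth up to the boundary.

(a) Say $du_0(p)\neq0$. Then $w=\xi+i\eta=\pm(G_0-G_0(p))$ is a coordinate near $p$, and $\xi$ is a coordinate on $bX$. For a suitable sign, $X$ is represented near $p$ by
\[
\{|\xi|<r,\ \beta(\xi)<\eta<r'\},
\]
where $\beta$ is smooth and $|\beta|<r'/2$. Suppose that $\pi_U(w_k)=\pi_U(w'_k)$ for points $w_k\neq w_k'$ tending to $0$. They have the same real part, so we may write $w'_k=w_k+is_k$ with $s_k>0$ and $s_k\to0$. The image of $G$ is a graph over the $w$-plane. Equality of the germs thus gives $U(w+is_k)=U(w)$ near $w_k$, and hence on the connected set $\{|\xi|<r,\ \beta(\xi)<\eta<r'-s_k\}$. It follows that $\partial U/\partial\eta=0$. Being harmonic, $U$ is then affine in $\xi$, so it is degenerate. This is a contradiction.

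(b) Take $f,B,C$ for $y$. We have $f(0)=H(y)=G(p)$. Choose a half-disc $V\subset X$ at $p$ with $G(\overline V)\subset B$. For large $k$, $\pi_U(p_k)=\iota_y(\zeta_k)$ with $\zeta_k\to0$, so $t_k=f(\zeta_k)-G(p_k)\to0$. By \eqref{F/cont}, $G(V)+t_k\subset C$ for large $k$, whence $G(\overline V)\subset C$. The required extension is $\iota_y\circ f^{-1}\circ G$.
\end{proof}

\begin{lemma}\label{L/local}
Let $X$ and $X'$ share an oriented boundary arc through $p$. Let $U$ and $U'$ be harmonic maps on them, smooth up to the boundary. Assume that on this arc $U=U'$ and the forms induced by $d^cU$ and $d^cU'$ agree. If $dU(p)\neq0$, there is a diffeomorphism $\varphi$ between neighborhoods of $p$ in $\overline X$ and $\overline{X'}$ which is holomorphic inside, is the identity on the arc, and satisfies $U'\circ\varphi=U$.
\end{lemma}

\begin{proof}
Take primitives $G$ and $G'$ with $G(p)=G'(p)$. Since $dG=dU+i\,d^cU$, they agree on the arc near $p$. Say $dU_0(p)\neq0$. Then $G_0$ and $G_0'$ have the same non zero derivative along the arc at $p$. Both are therefore orientation preserving diffeomorphisms onto neighborhoods of $G_0(p)$ in the left side of the same oriented plane arc. Set $\varphi=(G'_0)^{-1}\circ G_0$. The holomorphic map $G'\circ\varphi-G$ vanishes on the arc, hence identically.
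\end{proof}

\begin{proof}[\textbf{Proof of theorem~\ref{T/crit}}]
The negative statements follow from lemma~\ref{L/handles}, which changes nothing near the boundary.

Assume that $U$ is simple, hence non degenerate. Let $X'$ have boundary $\gamma=bX$ and satisfy $N_{X'}u=N_Xu$, and let $U'$ be the harmonic extension of $u$ to $X'$. Let $E\subset\gamma$ be the set where $du$ and $N_Xu$ both vanish. It is the zero set on $\gamma$ of $dU$, and also of $dU'$. It is closed, and it is nowhere dense because $\partial U$ is holomorphic and not identically zero.

Lemma~\ref{L/local} applies at each point of $\gamma\setminus E$. In particular, $U'$ is non degenerate. The maps $\pi=\pi_U$ and $\pi'=\pi_{U'}$ satisfy $\pi'\circ\varphi=\pi$ for each of the local maps $\varphi$. So $Y=\pi(X)\cup\pi'(X')$ is a connected open subset of $\Y$. Let $n(y)$ and $n'(y)$ be the numbers of preimages of $y\in Y$ under $\pi$ and $\pi'$.\smallskip

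\textit{Step 1: $n=n'$ almost everywhere.} The form $\mu=\sum dH_\ell\wedge d^cH_\ell$ is positive on the connected surface $Y^*$ obtained by removing from $Y$ the discrete set $\{\partial H=0\}$. By change of variables and Stokes' formula,
\begin{equation}\label{F/energy}
\int_Yn\mu=\int_\gamma\sum_\ell u_\ell\,N_Xu_\ell=\int_Yn'\mu<\infty .
\end{equation}
In particular, $n$ and $n'$ are locally integrable on $Y^*$.

Let $\alpha$ be a smooth $1$-form with compact support in $Y^*$. In a smooth metric on $\overline X$ we have $|\pi^*\alpha|\leqslant M|dU|$ and $|\pi^*d\alpha|\leqslant M|dU|^2$ for some constant $M$. For $\chi\in C^\infty(\overline X)$, set
\[
T(\chi)=\int_Xd(\chi\,\pi^*\alpha).
\]
Apply Stokes' formula on $\{\operatorname{dist}(\cdot,\gamma)\geqslant\varepsilon\}$ and let $\varepsilon\to0$. This gives
\[
|T(\chi)|\leqslant M\int_\gamma|\chi|\,|dU|\,ds .
\]
Thus $T$ is a measure on $\gamma$ whose restriction to $E$ is zero. The same holds for the measure $T'$ defined with $X'$ and $\pi'$. If $\chi$ is supported in the domain of one of the maps $\varphi$, then $T(\chi)=T'(\chi\circ\varphi^{-1})$. So $T=T'$ on $\gamma\setminus E$, and hence on $\gamma$. Taking $\chi=1$, we obtain
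\[
\int_Y(n-n')\,d\alpha=0 .
\]
As $\alpha$ is arbitrary, $n-n'$ is almost everywhere equal to a constant. This constant is zero by \eqref{F/energy}.\smallskip

\textit{Step 2: the images coincide.} Since $\pi$ is injective, $n'\leqslant1$ almost everywhere. Since $\pi'$ is open, it is injective too. So $\pi$ and $\pi'$ are biholomorphisms onto domains $\Omega$ and $\Omega'$ which differ by a null set. We show that the relatively closed null set $F=\Omega'\setminus\Omega$ of $\Omega'$ is empty.

Let $y_k\in\Omega'\setminus F$ tend to $y\in F$, and set $p_k=\pi^{-1}(y_k)$. The sequence $(p_k)$ has no cluster point in $X$, because $y\notin\Omega$. It has no cluster point $p\in\gamma\setminus E$ either. Indeed, a subsequence of $\pi'^{-1}(y_k)=\varphi(p_k)$ would then tend to $p$, whereas $\pi'^{-1}(y_k)\to\pi'^{-1}(y)\in X'$. So all its cluster points lie in $E$.

The surface $\overline X$ is contained in an open Riemann surface, whose canonical bundle is trivial \cite{Fo}. Divide a non zero component of $\partial U$ by a nowhere vanishing holomorphic form. We get a function $h\not\equiv0$ which is holomorphic on $X$, continuous on $\overline X$ and zero on $E$. By the preceding paragraph, $h\circ\pi^{-1}$ extended by zero on $F$ is continuous on $\Omega'$. By Rad\'o's theorem it is holomorphic, so $F$ is discrete.

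If $y\in F$, the composition of a Green function of $X$ with $\pi^{-1}$ is harmonic and of one strict sign in a punctured disc about $y$, and it tends to $0$ at $y$. The singularity is removable, and this contradicts the maximum principle. Hence $\Omega'\subset\Omega$. By symmetry, $\Omega=\Omega'$.

The biholomorphism $\pi'^{-1}\circ\pi:X\to X'$ extends to the closures and agrees with $\varphi$ near each point of $\gamma\setminus E$. As this set is dense in $\gamma$, the extension is the identity on $\gamma$.
\end{proof}

\begin{proof}[\textbf{Proof of theorem~\ref{T/emb}}]
A circle does not embed in a line, so $U$ is non degenerate. Set $\pi=\pi_U$, and let $A$ be the set of points of $bX$ at which $\pi$ has a cluster value belonging to the open set $\pi(X)$. By lemma~\ref{L/bord}(b), $A$ is open in $bX$. We claim that for sequences in $X$,
\begin{equation}\label{F/pairs}
p_k\neq q_k,\quad \pi(p_k)=\pi(q_k),\quad p_k\to p\in bX\quad\Longrightarrow\quad p\in A .
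\end{equation}
We may assume that $q_k\to q\in\overline X$, and then $U(q)=u(p)$. If $q\in bX$, then $q=p$ because $u$ is injective, and this contradicts lemma~\ref{L/bord}(a). So $q\in X$ and $\pi(p_k)\to\pi(q)$, which proves \eqref{F/pairs}.

If $p\in A$, then $\pi$ has at $p$ a limit $\pi(q)$ with $q\in X$. As $\pi$ is open, each point of $X$ close enough to $p$ has the same image as another point, close to $q$. Together with \eqref{F/pairs}, this shows that $A$ is closed.

A point where a non constant function $L\circ u$ is maximal is not in $A$, since otherwise $L\circ U$ would attain its maximum in $X$. So $A$ contains no component of $bX$, and $A=\varnothing$. This means that $\pi:X\to\pi(X)$ is proper, hence a finite branched covering. By \eqref{F/pairs} its degree is one. Lemma~\ref{L/germs} and theorem~\ref{T/crit} complete the proof.
\end{proof}

\begin{proof}[\textbf{Proof of theorem~\ref{T/arc}}]
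The map $u$ sends both boundaries onto the circle of center $(-1,0)$ and radius $1$. Let $D$ be the open disc it bounds. The extensions $U$ and $U'$ are non degenerate, and by the maximum principle they map $X$ and $X'$ properly into $D$. By lemma~\ref{L/local}, $\pi_U(X)$ and $\pi_{U'}(X')$ lie in the same component $Y$ of $H^{-1}(D)$. As $H\circ\pi_U=U$, the map $\pi_U:X\to Y$ is proper. It is thus a finite branched covering of $Y$.

Choose $p\in\gamma_0$ with $d\vartheta(p)\neq0$. Then $du(p)\neq0$, and $p$ is the only point of $\overline X$ where $U$ takes the value $u(p)$. If the degree of $\pi_U$ were at least $2$, there would be points $p_k\to p$ and $q_k\neq p_k$ with $\pi_U(p_k)=\pi_U(q_k)$. Then $U(q_k)\to u(p)$, so $q_k\to p$, contrary to lemma~\ref{L/bord}(a). Hence $\pi_U$ is a biholomorphism onto $Y$, and likewise so is $\pi_{U'}$.

The isomorphism $\pi_{U'}^{-1}\circ\pi_U$ agrees with the map of lemma~\ref{L/local} near each point of $\gamma_0$ where $dU\neq0$. These points are dense, so it is the identity on $\gamma_0$.
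\end{proof}

\noindent\textbf{Remark.} This proof also describes $X$. Take the complex curve defined by the data along $\gamma_0$, continue it as far as possible in the tube $D+i\R^2$, and identify germs which differ by an imaginary translation. The result is $X$.

\section{Proofs for the compact case}

We use the equivalence between compact Riemann surfaces and their function fields (see \cite{Fo}). A subfield of $\M(Z)$ which strictly contains $\C$ is $\rho^*\M(Z_1)$ for a non constant holomorphic map $\rho:Z\to Z_1$. Every $\C$-embedding of one such function field in another is induced by a holomorphic map.

\begin{proof}[\textbf{Proof of theorem~\ref{T/compact}}]
In the first case $U$ is degenerate, and we apply lemma~\ref{L/handles} in a disc disjoint from $S$. In the second case $U_1$ is not constant, so $\omega_1$ has a pole. Residues being real, a relation $\omega_0=\lambda\omega_1$ with $\lambda\in\C$ would force $\lambda\in\R$ and $dU_0=\lambda\,dU_1$. So $x$ is not constant.

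(i)$\Rightarrow$(ii). Suppose that $U=V\circ\rho$ with $\deg\rho\geqslant2$. Choose a small closed disc $K\subset Z_1$ containing no critical value of $\rho$ and no pole of $V$. Then $S=Z\setminus\rho^{-1}(K)$ is a domain containing the poles of $U$. Apply lemma~\ref{L/handles} to two of the discs above the interior of $K$. We get a compact surface of larger genus with the same data on $S$.

(ii)$\Rightarrow$(iii). Write the field generated by $x$ and the $\omega_\ell/dx$ as $\rho^*\M(Z_1)$. Since $\omega_\ell=(\omega_\ell/dx)\,dx$, we have $\omega_\ell=\rho^*\eta_\ell$ for a meromorphic form $\eta_\ell$ on $Z_1$. The mean $V_\ell$ of $U_\ell$ over the fibers of $\rho$, counted with multiplicities, is a potential on $Z_1$ with $2\partial V_\ell=\eta_\ell$. So $U_\ell-V_\ell\circ\rho$ is constant, and it is zero because its mean on a fiber is zero. By (ii), $\deg\rho=1$.

(iii)$\Rightarrow$(i). Let $S,Z',j,U'$ be as in the definition. The map $j^*$ embeds $\M(Z')$ in the field of meromorphic functions on $S$. Since $j^*\omega'_\ell=\omega_\ell$, its image contains the restrictions of the generators in (iii), hence those of all elements of $\M(Z)$. We obtain an embedding $\M(Z)\to\M(Z')$, induced by a holomorphic map $\rho':Z'\to Z$. By construction $h\circ\rho'\circ j=h$ on $S$ for all $h\in\M(Z)$, so $\rho'\circ j$ is the identity of $S$.

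It follows that $\rho'^*\omega_0=\omega_0'$ on $j(S)$, and hence on $Z'$. Let $a$ be a pole of $\omega_0$. Every point of $\rho'^{-1}(a)$ is a pole of $\omega'_0$, so it lies in $j(S)$ and equals $j(a)$. As $\rho'$ is unramified there, it has degree one. Its inverse extends $j$.

It remains to consider dipoles. If $U_{a,b}=V\circ\rho$, then $U_{a,b}$ equals $-\infty$ on the fiber through $a$ and $+\infty$ on the fiber through $b$. These fibers are thus single points. Conversely, if $\rho$ has degree $d$ and is totally ramified at $a$ and $b$, then $U_{a,b}-\frac1dU_{\rho(a),\rho(b)}\circ\rho$ is harmonic on $Z$, hence constant.
\end{proof}

The next lemma bounds the influence of the unknown part of $Z$ on a dipole, independently of the genus.

\begin{lemma}\label{L/area}
Let $z$ map a domain of $Z$ biholomorphically onto $\D$. Let $a\neq b$ have non zero coordinates $\alpha,\beta$, and set $s=\max(|\alpha|,|\beta|)$. Then at $z=0$,
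\[
\Bigl|2\frac{\partial U_{a,b}}{\partial z}\Bigr|\geqslant|\alpha-\beta|\Bigl(\frac1{s^2}-\frac1{1-s^2}\Bigr).
\]
\end{lemma}

\begin{proof}
Set $U=U_{a,b}$ and write, on $\D$,
\[
U=\ln\Bigl|\frac{z-\alpha}{z-\beta}\Bigr|+\re\sum_{n\geqslant0}h_nz^n .
\]
For $|z|>s$ the logarithm equals $\re\sum_{n\geqslant1}k_nz^{-n}$, where $k_n=(\beta^n-\alpha^n)/n$. Note that $|k_n|\leqslant|\alpha-\beta|s^{n-1}$. For $s<r<1$, the formulas of Stokes and Parseval give
\begin{align*}
0\leqslant\int_{Z\setminus\{|z|\leqslant r\}}dU\wedge d^cU
&=-\int_0^{2\pi}U\,r\frac{\partial U}{\partial r}\,d\theta\\
&=\pi\sum_{n\geqslant1}n\bigl(|k_n|^2r^{-2n}-|h_n|^2r^{2n}\bigr).
\end{align*}
Letting $r\to1$, we get
\[
|h_1|^2\leqslant\sum_{n\geqslant1}n|k_n|^2\leqslant\frac{|\alpha-\beta|^2}{(1-s^2)^2}.
\]
The lemma follows, since $2\,\partial U/\partial z=(\alpha-\beta)/(\alpha\beta)+h_1$ at $z=0$.
\end{proof}

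\begin{proof}[\textbf{Proof of theorem~\ref{T/two}}]
Each of $\omega_0$ and $\omega_1$ has two simple poles, hence at most $2g$ zeros counted with multiplicities. This and lemma~\ref{L/area} prove the last two assertions.

(1) The forms are independent, because only $\omega_1$ has a pole at $c$. Suppose that $(U_0,U_1)=(V_0,V_1)\circ\rho$ with $\rho$ of degree $d$. As seen in the proof of theorem~\ref{T/compact}, $\rho$ is totally ramified at $c$. Moreover $V_0$ has no pole at $\rho(c)$. So $\omega_0=\rho^*(2\partial V_0)$ vanishes at $c$ to order at least $d-1$. By \eqref{F/test}, $d=1$, and theorem~\ref{T/compact} applies.

(2) Set $y=dx/\omega_0$, which is $dx/dw$ near $c$. Then $\omega_0=dx/y$ and $\omega_1=dx/(xy)$. Condition (iii) of theorem~\ref{T/compact} gives $\M(Z)=\C(x,y)$. The function $y$ is not constant, since $\omega_0$ has non zero residues and $dx$ has none.

The poles of $x$ come from zeros of $\omega_1$ and poles of $\omega_0$. Those of $y$ come from poles of $dx$ and zeros of $\omega_0$. Therefore
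\[
\deg x\leqslant2g+2,\qquad \deg y\leqslant2\deg x+2g\leqslant6g+4 .
\]
Let $P_0$ be the irreducible polynomial with $P_0(x,y)=0$. As $x$ and $y$ generate $\M(Z)$, the surface $Z$ is the normalization of the projective curve defined by $P_0$. The degrees of $P_0$ in the first and second variables are $\deg y$ and $\deg x$ respectively. So $P_0$ is a solution of \eqref{F/lin}.

Conversely, let $P$ be any solution. Counted with multiplicities, the poles of $P(x,y)\in\M(Z)$ number at most
\[
(6g+4)\deg x+(2g+2)\deg y\leqslant8(g+1)(3g+2)<N .
\]
This function vanishes to order at least $N$ at $c$, so it is zero and $P_0$ divides $P$. Hence the scalar multiples of $P_0$ are the only non zero solutions of least total degree.

Finally, $x$ and $dx/dw$ modulo $w^N$ depend only on $x_1,\dots,x_N$. In any coordinate $z$ centered at $c$, these numbers are determined by the Taylor expansions to order $N$ of $U_0$ and $U_1-\ln|z|$, as claimed in theorem~B.
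\end{proof}

\begin{proof}[\textbf{Proof of theorem~\ref{T/three}}]
Set $x=\omega_0/\omega_1$ and $h=\omega_2/\omega_1$. Let $T$ consist of $b$, the poles of $W$ and the zeros of $\omega_1$. Neither the non constant function $x$ nor the finite set $T$ depends on $a$. We exclude the finitely many $a$ which are poles of $\omega_1$, critical points of $x$, or points of $x^{-1}(x(T))$.

For any other $a$, the function $h$ has a pole at $a$, and its other poles lie in $T$. So $a$ is the only pole of $h$ in the fiber $x^{-1}(x(a))$. Write $\C(x,h)=\rho^*\M(Z_1)$. Both $x$ and $h$ are constant on the fibers of $\rho$, so the fiber through $a$ is $\{a\}$. As $x$ is unramified at $a$, so is $\rho$. Thus $\deg\rho=1$, and $[x:1:h]$ is birational onto its image. It is therefore injective outside a finite set.

For the second assertion, write $U_{a,b}=\Gamma(\cdot,a)-\Gamma(\cdot,b)$ up to a constant. Here $\Gamma$ is the symmetric Green function of a conformal metric on $Z$, normalized to have singularity $\ln|z-z(a)|$. Off the diagonal, its Laplacian in either variable is a fixed constant. Let $q$ be a zero of $\omega_1$. If $q=b$ or $q$ is a pole of $W$, then $\omega_2$ has a pole at $q$ for all $a\neq q$. Otherwise, in a coordinate at $q$, the value $\omega_2(q)$ is the sum of $2\kappa\,\partial_q\Gamma(q,a)$ and a term independent of $a$. This is a harmonic function of $a$ on the connected surface $Z\setminus\{q\}$, and it is unbounded near $q$. Its zero set is thus closed and nowhere dense. Since $\omega_1$ has finitely many zeros, the theorem follows.
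\end{proof}

\end{document}
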